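\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\scal}{\operatorname{scal}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{corol}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Abelian complex structures and the first canonical connection]
{Abelian complex structures and the first canonical connection: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Andrada, Barberis and
Dotti: a Hermitian Lie algebra with abelian complex structure and flat first
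canonical connection is abelian. The scalar curvature of this connection turns
out to be minus a sum of squares, and its vanishing alone forces the
conclusion. The same linear algebra yields their classification of K\"ahler
Lie algebras with abelian complex structure.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a real Lie algebra and $J$ an endomorphism of $\fg$ with
$J^2=-I$. One calls $J$ an \emph{abelian} complex structure when
\[
[Jx,Jy]=[x,y],\qquad x,y\in\fg .
\]
An inner product compatible with $J$ determines the first canonical connection
$\nabla^1$, which is the part of the Levi-Civita connection commuting with $J$
(see \cite{Li,Ga}). Andrada, Barberis and Dotti proved that, for abelian $J$,
this connection is flat only if $\fg$ is abelian \cite[Theorem 4.14]{ABD}.
They also determined the K\"ahler Lie algebras with abelian complex structure
\cite[Theorem 4.1]{ABD}. The purpose of this note is to prove both results
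using only elementary linear algebra.

The proof of the flatness theorem in \cite{ABD} starts from the fact that
$\fg$ is $2$-step solvable. It reaches $\nabla^1=0$ through a sequence of
lemmas on the center, the ideal $[\fg,\fg]+J[\fg,\fg]$ and the orthogonal
complement of that ideal. The case $\nabla^1=0$ is then settled by splitting
off an affine Lie algebra and finding an idempotent in a commutative
associative algebra. Vezzoni, Yang and Zheng \cite[Theorem 1.3]{VYZ} treated
this last case differently, by an induction based on a common kernel lemma
from \cite{YZ}. A second route to the whole theorem is now available: by work
of Zhao and Zheng \cite{ZZ2} and of Lafuente and Stanfield
\cite[Theorems A and B]{LS}, every Hermitian manifold with flat $\nabla^1$ is
K\"ahler, and one can then apply the K\"ahler classification. This route needs
a considerably longer analysis of the torsion. None of these results is used
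below.

In the first part of the note we encode the Lie bracket in a bilinear map
$(X,Y)\mapsto D_XY$ on the $i$-eigenspace of $J$. We show in
Lemma~\ref{key} that $D$ vanishes if it is skew-symmetric, and is diagonal in
a unitary basis if it is symmetric. The map $D$ and the identities in
Lemma~\ref{jacobi} appear, in components, in \cite[Section 2]{VYZ}. For
symmetric $D$, formulas \eqref{bracket} and \eqref{swap} are due to Bajo and
Sanmart\'{\i}n \cite[Section 3]{BS}, who allow indefinite metrics. Commuting
normal matrices of structure constants were used for a related problem on
nilmanifolds in \cite[Section 2]{ZZ1}.

In the second part we turn to the geometry. The K\"ahler condition says that
$D$ is symmetric, and the classification follows (Theorem~\ref{kahler}). The
connection $\nabla^1$ is given by the symmetric part of $D$, and we find that
its scalar curvature vanishes only when this part does (Lemma~\ref{scalar}).
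This proves the flatness theorem under a weaker hypothesis
(Theorem~\ref{main}). Taking traces to obtain sums of squares is a familiar
device in this subject (see \cite{VYZ,ZZ2}). What we have not found in the
literature is the formula in Lemma~\ref{scalar} and the direct argument for
the skew-symmetric case of Lemma~\ref{key}.

\section{Preliminaries}

This section fixes the notation. All Lie algebras are finite dimensional.

\subsection{Connections}
Let $g$ be an inner product on a real Lie algebra $\fg$. As usual, a left
invariant connection is identified with a bilinear map
$\nabla:\fg\times\fg\to\fg$. Its curvature and scalar curvature are
\[
R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]},\qquad
\scal(\nabla)=\sum_{a,b}g\bigl(R(e_a,e_b)e_b,e_a\bigr),
\]
where $\{e_a\}$ is an orthonormal basis, and $\nabla$ is flat if $R=0$. The
Levi-Civita connection $\nabla^g$ is determined by the Koszul formula
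\begin{equation}\label{koszul}
2g(\nabla^g_xy,z)=g([x,y],z)-g([y,z],x)+g([z,x],y).
\end{equation}

\subsection{Hermitian Lie algebras}
A Hermitian Lie algebra $(\fg,J,g)$ carries a complex structure $J$ and an
inner product $g$ for which $J$ is orthogonal. It is K\"ahler when the form
$\omega=g(J\cdot,\cdot)$ is closed. Its first canonical connection is
\begin{equation}\label{first}
\nabla^1_x=\tfrac12\left(\nabla^g_x-J\nabla^g_xJ\right),\qquad x\in\fg .
\end{equation}
Each $\nabla^1_x$ is skew-symmetric and commutes with $J$.

We extend all these objects complex multilinearly to
$\fg^{\cc}=V\oplus\ov V$, where $V$ is the $i$-eigenspace of $J$. The letters
$X,Y,Z,W$ always denote elements of $V$. We have $g(V,V)=0$, and
\[
\lp X,Y\rp=g(X,\ov Y)
\]
is a Hermitian inner product on $V$. Adjoints with respect to it are marked
with a star. The structure $J$ is abelian exactly when $[V,V]=0$.

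Let $E_1,\dots,E_n$ be a unitary basis of $V$. The trace defining
$\scal(\nabla^1)$ can be computed in the basis $\{E_j,\ov E_j\}$, whose
$g$-dual basis is $\{\ov E_j,E_j\}$. The curvature operators of $\nabla^1$
preserve the isotropic subspaces $V$ and $\ov V$, so only the terms of mixed
type survive:
\begin{equation}\label{scal}
\scal(\nabla^1)=2\operatorname{Re}\sum_{j,k}\lp R(E_j,\ov E_k)E_k,E_j\rp .
\end{equation}

\section{The Lie bracket as a product on $V$}

Throughout this section $(\fg,J,g)$ is a Hermitian Lie algebra with $J$
abelian. Define a complex bilinear map $V\times V\to V$, $(X,Y)\mapsto D_XY$,
by
\begin{equation}\label{defD}
\lp D_XY,Z\rp=g([\ov Z,X],Y).
\end{equation}
The left side equals $g(\ov{D_X^*Z},Y)$, so the $\ov V$-component of
$[\ov Z,X]$ is $\ov{D_X^*Z}$. By conjugation, the $V$-component of
$[Z,\ov X]$ is $D_X^*Z$. Thus
\begin{equation}\label{bracket}
[X,\ov Y]=D_Y^*X-\ov{D_X^*Y}.
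\end{equation}
In particular, $\fg$ is abelian if and only if $D=0$.

\begin{lem}\label{jacobi}
For all $X,Y,Z\in V$,
\[
D_XD_Y=D_YD_X,\qquad D^*_{D_Y^*Z}\,X=D^*_{D_X^*Z}\,Y .
\]
\end{lem}

\begin{proof}
Since $[V,V]=0$, formula \eqref{bracket} gives
\[
[X,[Y,\ov Z]]=-\bigl[X,\ov{D_Y^*Z}\bigr]
=-D^*_{D_Y^*Z}\,X+\ov{D_X^*D_Y^*Z}.
\]
By the Jacobi identity and $[X,Y]=0$, this expression is symmetric in $X$ and
$Y$. Its components in $\ov V$ and $V$ give the two assertions.
\end{proof}

\begin{lem}\label{key}
Suppose that $D_XY=\varepsilon D_YX$ for all $X,Y\in V$, where
$\varepsilon=\pm1$.
\begin{enumerate}
\item[(i)] If $\varepsilon=-1$, then $D=0$.
\item[(ii)] If $\varepsilon=1$, there are a unitary basis $E_1,\dots,E_n$ of
$V$ and numbers $\lambda_j\in\cc$ such that
$D_{E_j}E_k=\delta_{jk}\lambda_jE_j$.
\end{enumerate}
\end{lem}

\begin{proof}
For any $W\in V$,
\[
\lp D^*_{D_X^*Z}\,Y,W\rp=\lp Y,D_{D_X^*Z}\,W\rp
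=\varepsilon\lp Y,D_WD_X^*Z\rp=\varepsilon\lp D_XD_W^*Y,Z\rp .
\]
The left side is symmetric in $X$ and $Y$ by Lemma~\ref{jacobi}, hence
\begin{equation}\label{swap}
D_XD_W^*Y=D_YD_W^*X=\varepsilon D_{D_W^*X}\,Y .
\end{equation}
Fix $X$ and put $A=D_X$. Taking $W=X$ in \eqref{swap} gives
$AA^*=\varepsilon D_{A^*X}$, which commutes with $A$ by Lemma~\ref{jacobi}.
Therefore
\begin{equation}\label{quasi}
AA^*A=A^2A^*.
\end{equation}

(i) Here $D_XX=0$, so $A^2Y=-D_XD_YX=-D_YD_XX=0$ for every $Y$. Now
\eqref{quasi} gives $(A^*A)^2=0$, and so $A=0$.

(ii) The self-adjoint operator $N=AA^*-A^*A$ satisfies $AN=0$ by
\eqref{quasi}. By cyclicity of the trace, $\tr N^2=-2\tr(A^*AN)=0$, so $N=0$.
The operators $D_X$ are thus normal. Since they commute, they have a common
unitary eigenbasis $E_1,\dots,E_n$. For $j\neq k$, the vector
$D_{E_j}E_k=D_{E_k}E_j$ lies in $\cc E_k\cap\cc E_j=\{0\}$.
\end{proof}

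\section{K\"ahler metrics and the first canonical connection}

We now apply the two cases of Lemma~\ref{key}. The two subsections are
independent of each other.

\subsection{The K\"ahler case}
We write $\aff(\rr)$ for the non-abelian Lie algebra of dimension two.

\begin{teo}[{\cite[Theorem 4.1]{ABD}}]\label{kahler}
A Hermitian Lie algebra $(\fg,J,g)$ with $J$ abelian is K\"ahler if and only
if it is an orthogonal product of $J$-stable ideals
\[
\fg\cong\aff(\rr)\times\cdots\times\aff(\rr)\times\rr^{2s}.
\]
\end{teo}

\begin{proof}
For such a product, $\omega$ is a sum of closed forms pulled back from the
factors. Conversely, assume that $d\omega=0$. Since $[X,Y]=0$ and
$\omega(\cdot,X)=-i\,g(\cdot,X)$, we get
\[
0=d\omega(X,Y,\ov Z)=-\omega([Y,\ov Z],X)-\omega([\ov Z,X],Y)
=i\lp D_XY-D_YX,Z\rp .
\]
So $D$ is symmetric. In the basis given by Lemma~\ref{key}(ii), formula
\eqref{bracket} reads
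\[
[E_j,\ov E_k]=\delta_{jk}\left(\ov\lambda_jE_j-\lambda_j\ov E_j\right).
\]
Hence $\fg$ is the direct sum of the planes
$\fp_j=\fg\cap(\cc E_j\oplus\cc\ov E_j)$, which are mutually orthogonal
$J$-stable ideals. Each of them is abelian or isomorphic to $\aff(\rr)$.
\end{proof}

\begin{corol}[{\cite{ABD}}]
A simply connected Lie group with a left invariant K\"ahler structure whose
complex structure is abelian is a product of hyperbolic planes and a
Euclidean space.
\end{corol}

\begin{proof}
The group splits along with its Lie algebra. A non-abelian $\fp_j$ has an
orthonormal basis with $[e_1,e_2]=c\,e_2$, $c\neq0$. By \eqref{koszul}, the
corresponding complete, simply connected surface has constant curvature
$-c^2$.
\end{proof}

\subsection{Flatness of the first canonical connection}
The main result is the following. The implication
(i)$\,\Rightarrow\,$(iii) is \cite[Theorem 4.14]{ABD}.

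\begin{teo}\label{main}
Let $(\fg,J,g)$ be a Hermitian Lie algebra with $J$ abelian. Then
$\scal(\nabla^1)\le0$, and the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\nabla^1$ is flat;
\item[(ii)] $\scal(\nabla^1)=0$;
\item[(iii)] $\fg$ is abelian.
\end{enumerate}
\end{teo}

Besides Lemma~\ref{key}(i), the proof needs one computation. Let
\[
L_XY=\tfrac12(D_XY+D_YX)
\]
be the symmetric part of $D$. Fix a unitary basis $E_1,\dots,E_n$ of $V$, and
abbreviate $L_j=L_{E_j}$, $D_j=D_{E_j}$ and $|L|^2=\sum_{j,k}|L_jE_k|^2$.

\begin{lem}\label{scalar}
If $J$ is abelian, then
\[
\scal(\nabla^1)=-2\,|L|^2-2\,\Bigl|\sum_jL_j^*E_j\Bigr|^2 .
\]
\end{lem}

\begin{proof}
By \eqref{first}, $\nabla^1_XY$ is the $V$-component of $\nabla^g_XY$. From
\eqref{koszul}, \eqref{defD} and $[X,Y]=0$ we obtain
\[
2\lp\nabla^1_XY,Z\rp=g([\ov Z,Y],X)+g([\ov Z,X],Y)=2\lp L_XY,Z\rp .
\]
Thus $\nabla^1_X=L_X$ on $V$. Since $\nabla^1$ is real and metric,
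$\nabla^1_{\ov X}=-L_X^*$ on $V$. Together with \eqref{bracket}, this gives
\[
R(E_j,\ov E_k)\big|_V=-L_jL_k^*+L_k^*L_j-L_{D_k^*E_j}-L^*_{D_j^*E_k}.
\]
Using $L_XY=L_YX$ in the last three terms, we find
\begin{align*}
\lp R(E_j,\ov E_k)E_k,E_j\rp
={}&-\lp L_k^*E_k,L_j^*E_j\rp+|L_jE_k|^2\\
&-\lp L_kD_k^*E_j,E_j\rp-\lp E_k,L_jD_j^*E_k\rp .
\end{align*}
Now sum over $j$ and $k$. The first line contributes
$-|\sum_jL_j^*E_j|^2+|L|^2$. The two sums arising from the second line are
complex conjugates of each other, and
\[
\sum_{j,k}\lp L_kD_k^*E_j,E_j\rp=\sum_k\tr(D_k^*L_k)
=\sum_{j,k}\lp L_kE_j,D_kE_j\rp=|L|^2 .
\]
The last equality holds because $L_kE_j$ is symmetric in $j,k$, so that
$D_kE_j$ may be replaced by its symmetrization $L_kE_j$. The second line
therefore contributes $-2|L|^2$, and \eqref{scal} yields the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality follows from Lemma~\ref{scalar}. If $\fg$ is abelian, then
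$\nabla^g=0$ and $\nabla^1=0$, so (iii) implies (i). Clearly (i) implies (ii).
If (ii) holds, Lemma~\ref{scalar} gives $L=0$, that is, $D$ is skew-symmetric.
Then $D=0$ by Lemma~\ref{key}(i), and $\fg$ is abelian by \eqref{bracket}.
\end{proof}

\begin{rem}
In terms of groups, let $G$ be a connected non-abelian Lie group with a left
invariant Hermitian structure whose complex structure is abelian. By
Theorem~\ref{main}, the first canonical connection has strictly negative
constant scalar curvature on $G$, and hence on every quotient
$\Gamma\backslash G$ by a discrete subgroup.
\end{rem}

\begin{thebibliography}{99}\frenchspacing

\bibitem{ABD} A. Andrada, M. L. Barberis and I. G. Dotti,
\emph{Abelian Hermitian geometry},
Differential Geom. Appl. \textbf{30} (2012), 509--519; arXiv:1106.6268.

\bibitem{BS} I. Bajo and E. Sanmart\'{\i}n,
\emph{Pseudo-K\"ahler Lie algebras with abelian complex structures},
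arXiv:1206.3464.

\bibitem{Ga} P. Gauduchon,
\emph{Hermitian connections and Dirac operators},
Boll. Un. Mat. Ital. B (7) \textbf{11} (1997), no. 2, suppl., 257--288.

\bibitem{LS} R. A. Lafuente and J. Stanfield,
\emph{Hermitian manifolds with flat Gauduchon connections},
arXiv:2204.08170.

\bibitem{Li} A. Lichnerowicz,
\emph{Th\'eorie globale des connexions et des groupes d'holonomie},
Edizioni Cremonese, Roma, 1962.

\bibitem{VYZ} L. Vezzoni, B. Yang and F. Zheng,
\emph{Lie groups with flat Gauduchon connections},
arXiv:1805.04719.

\bibitem{YZ} B. Yang and F. Zheng,
\emph{On curvature tensors of Hermitian manifolds},
arXiv:1602.01189.

\bibitem{ZZ1} Q. Zhao and F. Zheng,
\emph{Complex nilmanifolds and K\"ahler-like connections},
arXiv:1904.09707.

\bibitem{ZZ2} Q. Zhao and F. Zheng,
\emph{On Gauduchon K\"ahler-like manifolds},
arXiv:2108.08181.

\end{thebibliography}

\end{document}
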